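\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\HD}{\mathsf{H}}
\newcommand{\x}{\times}
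\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tp}{top}

\title[Pairs and the integral Hodge Conjecture]{Moduli spaces of pairs, powers of the Jacobian and the integral Hodge Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g\geq 2$ with Jacobian $J$, and let $\frM_\tau(n,d)$ be a smooth moduli space of stable pairs of rank $n$ on $C$. We prove that its Chow motive with integer coefficients is a summand of a sum of Tate twists of the motive of $J^n$. We also determine which twists of the motive of $J^n$ split off from it: they are counted by the Betti numbers of a moduli space of pairs on $\PP^1$. Hence, for any curve, the Hodge Conjecture (usual or generalized, rational or integral) holds for all these spaces of rank $n$ if and only if it holds for $J^n$. For a very general curve all four forms hold. At critical values of $\tau$ they hold on a small resolution, whereas the integral conjecture can fail on the moduli space itself.
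\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and let $J$ be its Jacobian. A pair of rank $n$ and degree $d$ is a vector bundle $E$ on $C$ with these invariants, endowed with a section $\phi$. Each real number $\tau$ defines a notion of stability for pairs, and with it a projective moduli space $\frM_\tau(n,d)$ \cite{B,BD,Sch,Th}. For $n\geq 2$ the relevant parameters form the interval $I=(\frac dn,\frac d{n-1})$. The moduli space is smooth except at finitely many critical values of $\tau$.

Mu\~noz, Oliveira and S\'anchez \cite{MOS} proved the Hodge Conjecture for $\frM_\tau(n,d)$ when $n\leq 4$, $\tau$ is non-critical and $C$ is very general. They deduce it from the fact that the class of the moduli space in a completed Grothendieck ring of motives can be written in terms of $C$. Mozgovoy and Reineke \cite{MR} established this fact in every rank, which removes the bound on $n$. The resulting statement concerns rational coefficients, and its input is the Hodge Conjecture for all powers of $C$.

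Our aim is to find the exact condition on the curve, and to do so over $\ZZ$. We consider four \emph{forms} of the Hodge Conjecture: the usual and the generalized one, each with rational or with integer coefficients (see Section \ref{subsec:HC}).

\begin{theorem}\label{thm:main-HC}
Let $C$ be \emph{any} curve, let $n\geq 2$, and fix one of the four forms of the Hodge Conjecture. The following are equivalent.
\begin{enumerate}
\item It holds for $J^n$.
\item It holds for $\frM_\tau(n,d)$, for every $d$ and every non-critical $\tau\in I$.
\item It holds for $\frM_\tau(n,d)$, for a single $d$ and a single non-critical $\tau$ with
\begin{equation}\label{eqn:range}
\Big\lceil \frac dn\Big\rceil<\tau<\Big\lfloor\frac{d-g}{n-1}\Big\rfloor .
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eqn:range} removes from $I$ two end intervals whose lengths are bounded independently of $d$.

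We call $C$ \emph{generic} if the Hodge group of $J$ is the full symplectic group. A very general curve is generic (see \cite[Section 2.3]{MOS}). For these curves we can treat all values of the parameter.

\begin{theorem}\label{thm:generic}
Let $C$ be generic, $n\geq 2$ and $\tau\in I$.
\begin{enumerate}
\item If $\tau$ is non-critical, then $\frM_\tau(n,d)$ has torsion-free cohomology and satisfies the integral generalized Hodge Conjecture.
\item If $\tau$ is critical, then $\frM_\tau(n,d)$ has a small resolution with the same two properties. Moreover, the Hodge classes in $H_*(\frM_\tau(n,d),\QQ)$ are algebraic.
\item If $\tau=d-i$ for an integer $i$ with $g+2\leq i\leq \frac d2-1$, then $H_{4g+2}(\frM_\tau(2,d),\ZZ)$ contains a torsion class of order $d-2i$ which is not algebraic.
\end{enumerate}
\end{theorem}

The cohomology of a small resolution is the intersection cohomology of the base \cite[Section 6.2]{GM}. So the integral statement extends to the critical values in intersection cohomology, and by (3) it does not extend in ordinary homology.

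Theorem \ref{thm:main-HC} comes from a comparison of Chow motives with integer coefficients. We write $\frh(X)$ for such a motive and $\LL$ for the Lefschetz motive.

\begin{theorem}\label{thm:motive}
Let $C$ be any curve, $n\geq 2$, and $\tau\in I$ non-critical.
\begin{enumerate}
\item $\frh(\frM_\tau(n,d))$ is a direct summand of a finite sum of Tate twists of $\frh(J^n)$.
\item Let $\frM^0$ be the moduli space of $(\tau-g)$-stable pairs of rank $n$ and degree $d-ng$ on $\PP^1$, and let $m_i=\dim H^{2i}(\frM^0,\QQ)$. Then
$$
\frh(\frM_\tau(n,d))\cong N\oplus\bigoplus_i\Big(\frh(J^n)\ox\LL^{g\binom n2+i}\Big)^{\oplus m_i},
$$
where the Hodge numbers $h^{a,b}(N)$ vanish for $|a-b|\geq ng$.
\item Some Tate twist of $\frh(J^n)$ is a direct summand of $\frh(\frM_\tau(n,d))$ if and only if \eqref{eqn:range} holds.
\end{enumerate}
\end{theorem}

In rank two the moduli spaces are related by the standard flips of Thaddeus \cite{Th}. Fu, Hoskins and Pepin Lehalleur \cite{FHP} used these to compute their Chow motives, integrally in part of the range of $\tau$. The multiplicities $m_i$ for $n=2$ can be read from their formulas. In higher rank the flips are no longer standard, and we do not describe the flip loci.

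For (1) we combine Beauville's method of writing the diagonal as a Chern class \cite{Be} with the Quot schemes of matrix divisors used in \cite{BGL,dB,HP}. For (2) we show that one side of each flip is a small resolution of the critical moduli space, by an estimate like the one in \cite{MeR}. At an integer critical value we then add line bundles to a pair, one at a time, by means of Hecke correspondences. Their commutation relation is proved by Nakajima's argument \cite{Na}, and the remaining terms vanish for dimension reasons, as in \cite{CM}. The summands obtained are indexed like those of a Grassmannian flip (compare \cite{To}). The wall-crossing identity of \cite{MR} shows that no copy of $\frh(J^n)$ has been missed.

\section{Motives and the Hodge Conjecture}\label{sec:HC}

\subsection{Motives}

Chow groups and Chow motives have integer coefficients, and so does cohomology unless otherwise stated. For smooth projective varieties $X$ and $Y$, a \emph{correspondence of degree $i$} from $X$ to $Y$ is an element of $CH^{\dim X+i}(X\x Y)$. It is a morphism $\frh(X)\ox\LL^i\to\frh(Y)$, and it maps $H^k(X)$ to $H^{k+2i}(Y)$. Suppose that $X,Y,Z$ map to a variety $S$. By the refined intersection product \cite[Chapters 8 and 16]{Fu}, the composite of correspondences supported on $X\x_SY$ and $Y\x_SZ$ is represented by a cycle on $X\x_SZ$.

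\begin{definition}
We say that $X$ is \emph{dominated} by $Y$ if $\frh(X)$ is a direct summand of a finite sum of motives $\frh(Y)\ox\LL^i$ with $i\in\ZZ$.
\end{definition}

This relation is transitive and compatible with products.

\subsection{Hodge Conjecture}\label{subsec:HC}

Let $X$ be smooth and projective, and let $R$ be $\ZZ$ or $\QQ$. We use two filtrations of $H^k(X,R)$.
\begin{itemize}
\item $\cN^pH^k$ consists of the classes that vanish outside some closed algebraic subset of codimension at least $p$.
\item $\cF^pH^k$ consists of the classes whose image in $H^k(X,\QQ)$ lies in a rational Hodge substructure of level at most $k-2p$.
\end{itemize}
One has $\cN^p\subset\cF^p$. The generalized Hodge Conjecture over $R$ asserts equality for all $k$ and $p$. The usual one asserts it for $k=2p$, and says that every Hodge class is an $R$-linear combination of classes of subvarieties. The integral generalized form implies the other three.

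\begin{lemma}\label{lem:transfer}
Let $X$ be dominated by $Y$. Each form of the Hodge Conjecture for $Y$ implies the same form for $X$. If $H^*(Y)$ is torsion-free, then so is $H^*(X)$.
\end{lemma}

\begin{proof}
A correspondence $\Gamma$ of degree $i$ maps $\cF^p$ to $\cF^{p+i}$. It also maps $\cN^p$ to $\cN^{p+i}$: given a class supported on $Z$, move $\Gamma$ so that it meets the preimage of $Z$ properly. Both claims follow, since $\id_X$ is a finite sum of composites $X\to Y\to X$ of correspondences of opposite degrees.
\end{proof}

\subsection{Powers of a generic Jacobian}

The next statement is known over $\QQ$ \cite{Ha}. Over $\ZZ$, the case of one-cycles holds for all products of Jacobians \cite{BG}. We pass from $\QQ$ to $\ZZ$ by means of the characteristic-free Howe duality of \cite{AR}.

\begin{proposition}\label{prop:generic}
If $C$ is generic, then $J^n$ satisfies the integral generalized Hodge Conjecture for all $n\geq1$.
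\end{proposition}

\begin{proof}
Let $x_1,\dots,x_g,y_1,\dots,y_g$ be a symplectic basis of $V=H^1(C)$. Then $\Lambda=H^*(J^n)$ is the exterior algebra on the classes $x_{ia}=\pr_a^*x_i$ and $y_{ia}=\pr_a^*y_i$. For a symmetric $n\x n$ matrix $S$ of indeterminates, put
$$
\theta_S=\sum_{i,a,b}S_{ab}\,x_{ia}y_{ib},\qquad
\exp\theta_S=\prod_{i,a,b}(1+S_{ab}\,x_{ia}y_{ib}).
$$
Let $\cD_m\subset\Lambda^{2m}$ be the group spanned by the coefficients of the monomials of degree $m$ in $\exp\theta_S$. If $\theta$ is the theta class, then $\theta_S$ is a combination of the classes $\pr_a^*\theta$ and $(\pr_a+\pr_b)^*\theta$ whose coefficients are integral linear forms in $S$. By Poincar\'e's formula, each $\theta^m/m!$ is the class of an integral cycle. Hence so is every element of $\cD_m$.

Set $\Lambda_{[s]}=\sum_m\cD_m\cdot\Lambda^{\leq s}$. Then
$$
\Lambda_{[k-2p]}\cap\Lambda^k=\sum_{m\geq p}\cD_m\cdot\Lambda^{k-2m}\subset\cN^pH^k(J^n).
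$$
So it suffices to prove that $\cF^pH^k(J^n,\QQ)\subset\Lambda_{[k-2p]}\ox\QQ$ and that $\Lambda/\Lambda_{[s]}$ is torsion-free.

\medskip\noindent\textbf{Step 1.}
An irreducible Hodge substructure of $\Lambda^k_\QQ$ is an irreducible representation of $\Sp(V_\QQ)$. If its highest weight is $\lambda$, then its level is $s=|\lambda|$ and it is a quotient of $V_\QQ^{\ox s}$. Now $\Lambda^k_\QQ$ is a quotient of a sum of copies of $V_\QQ^{\ox k}$. By the first fundamental theorem of invariant theory, the equivariant maps $V_\QQ^{\ox s}\to V_\QQ^{\ox k}$ are spanned by composites of contractions, permutations and at least $(k-s)/2$ insertions of the invariant tensor. In $\Lambda$, each insertion becomes multiplication by an element of $\cD_1$. Thus the substructure lies in $\Lambda_{[s]}\ox\QQ$.

\medskip\noindent\textbf{Step 2.}
We show that $\dim(\Lambda/\Lambda_{[s]})\ox\KK$ is the same for all algebraically closed fields $\KK$. Let $W=\KK^{2n}$, with symplectic basis $w_a,w_a^*$, and let $G=\Sp(W)$. For fixed $i$, identify the exterior algebra on the $x_{ia},y_{ia}$ with $\bigwedge W$ as follows. The unit goes to $w_1^*\wedge\dots\wedge w_n^*$, multiplication by $x_{ia}$ is wedge product with $w_a$, and multiplication by $y_{ib}$ is the contraction that removes $w_b^*$.

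This gives $\Lambda_\KK\cong(\bigwedge W)^{\ox g}$. Multiplication by $\exp\theta_S$ becomes the action of $\left(\begin{smallmatrix}1&S\\0&1\end{smallmatrix}\right)\in G$, and the cocharacter $\mathrm{diag}(t,t^{-1})$ has weight $k-ng$ on $\Lambda^k_\KK$. Let $U$ be the group of these unipotent matrices and $P^-$ the opposite Siegel parabolic. Then $P^-$ preserves $\Lambda_\KK^{\leq s}$ and $UP^-$ is dense in $G$. Therefore the image of $\Lambda_{[s]}\ox\KK$ is the $G$-submodule generated by $\Lambda_\KK^{\leq s}$.

In every characteristic, $(\bigwedge W)^{\ox g}$ is a tilting $G$-module \cite{AR}, so it has a filtration by Weyl modules $\Delta(\mu)$. Recall that $\Ext^1_G(\Delta(\mu),\Delta(\mu'))=0$ unless $\mu'>\mu$ \cite[II.2.14]{Ja}. Hence there is a submodule $\Lambda'$ filtered by the factors with $ng-|\mu|\leq s$, such that $\Lambda_\KK/\Lambda'$ is filtered by the other factors. The lowest degree occurring in $\Delta(\mu)$ is $ng-|\mu|$, and $\Delta(\mu)$ is generated by a vector of weight $-\mu$, which has this degree. It follows that $\Lambda'$ contains $\Lambda_\KK^{\leq s}$ and is generated by it. Finally, $\dim\Lambda'$ is determined by the character of $\Lambda_\KK$, so it is independent of $\KK$.
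\end{proof}

\section{Moduli spaces of pairs}\label{sec:pairs}

\subsection{Stability}

For a pair $T=(E,\phi)$ we write $F=E/\phi(\cO)$, and similarly $F'$ for $T'=(E',\phi')$. Let $\tau>d/n$. The pair is \emph{$\tau$-semistable} if every non-zero subsheaf of $E$ has slope at most $\tau$, and every non-zero locally free quotient of $F$ has slope at least $\tau$. This forces $\phi\neq0$. It is \emph{$\tau$-stable} if the inequalities are strict. We call $\tau$ \emph{critical} if $r\tau\in\ZZ$ for some $0<r<n$. Between consecutive critical values, semistability equals stability and does not depend on $\tau$.

We use the following standard facts \cite{B,BD,Sch,MOS}. There is a projective coarse moduli space $\frM_\tau(n,d)$ whose points are the polystable pairs. The stable pairs form a smooth open subset which is a fine moduli space. Its tangent spaces are $\Ext^1(F,E)$, and its dimension is
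$$
D=n(n-1)(g-1)+d.
$$
For $n=1$ the moduli space is $\Sym^dC$. For $n\geq2$ it is empty when $\tau>d/(n-1)$. We denote universal bundles by $\cE$ and projections along $C$ by $\pi$.

\subsection{The diagonal}

In this subsection $n\geq1$, $\tau$ is non-critical and $M=\frM_\tau(n,d)$.

\begin{lemma}\label{lem:diagonal}
Let $\cE_1,\cE_2$ be the two universal bundles on $M\x M\x C$. Then
$$
[\Delta_M]=c_D\big(R\pi_*\cE_2-R\pi_*(\cE_1^\vee\ox\cE_2)\big)\in CH^D(M\x M).
$$
\end{lemma}

\begin{proof}
For $T,T'\in M$ we have $\Hom(F,E')=0$, because the image of a non-zero map would have slope both greater and less than $\tau$. Hence the spaces $\Ext^1(F,E')$ form a vector bundle of rank $D$ on $M\x M$, compatibly with base change. Its class in $K$-theory is the one in the statement. Pushing out $0\to\cO\to E\to F\to0$ along $\phi'$ gives a section of this bundle. The section vanishes on an affine test scheme exactly when there is a homomorphism $f:E\to E'$ over it with $f\phi=\phi'$.

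At a closed point, $\ker f\subset E$ has the same rank and degree as the cokernel of $f$, which is a quotient of $F'$. By stability both vanish. So $f$ is an isomorphism of pairs, and the zero scheme of the section is the diagonal. It has codimension $D$, and the formula follows.
\end{proof}

\begin{proposition}\label{prop:dominated}
$M$ is dominated by $J^n$. Moreover, it is connected.
\end{proposition}

\begin{proof}
Fix $D+1$ points of $C$. Choose a line bundle $A$ of degree so large that, for all $E$ occurring in $M$, we have $H^1(E^\vee\ox A)=0$ and $H^0(E^\vee\ox A)$ surjects onto the sum of the fibres at these points. Let $p:U\to M$ be the open set of injective maps in the vector bundle with fibres $\Hom(E,A^{\oplus n})$. A non-injective map has zero determinant at all the chosen points, so the complement of $U$ has codimension greater than $D$. Thus $(p\x1)^*$ is injective on $CH^D(M\x M)$.

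Let $Q$ be the Quot scheme of subsheaves of $A^{\oplus n}$ of rank $n$ and degree $d$, with universal subsheaf $\cK$. It is smooth, projective and connected. There is a morphism $f:U\to Q$ with $f^*\cK\cong p^*\cE$. By homotopy invariance and localization, there is a correspondence $\Gamma$ of degree $0$ from $M$ to $Q$ whose pull-back to $U\x Q$ is the graph of $f$. Put
$$
\Psi=c_D\big(R\pi_*\cK-R\pi_*(\cE^\vee\ox\cK)\big)\in CH^D(Q\x M).
$$
Lemma \ref{lem:diagonal} gives
$$
(p\x1)^*(\Psi\circ\Gamma)=(f\x1)^*\Psi=(p\x1)^*[\Delta_M].
$$
Hence $\Psi\circ\Gamma=\id$, and $\frh(M)$ is a direct summand of $\frh(Q)$. In particular $M$ is connected.

Let $\CC^*$ act on the summands of $A^{\oplus n}$ with distinct weights. The components of the fixed locus in $Q$ are products of $n$ symmetric powers of $C$ \cite{BGL}. By the motivic Bia{\l}ynicki-Birula decomposition, which holds over $\ZZ$ \cite{Br}, $\frh(Q)$ is a sum of Tate twists of their motives. It remains to see that each symmetric power of $C$ is dominated by $J$. This follows from the preceding paragraph with $n=1$, where $Q$ is a large symmetric power and therefore a projective bundle over $J$.
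\end{proof}

\subsection{Critical values and small resolutions}\label{subsec:critical}

Fix $\tau\in\QQ$ with $\delta:=n\tau-d\geq0$. Note that $\tau\in I$ if and only if $0<\delta<\tau$. On the abelian category of maps $W\ox\cO\to E$, with $W$ a finite-dimensional vector space and $E$ a coherent sheaf, consider the additive function
$$
\deg E-\tau\rk E+\delta\dim W .
$$
Let $\cA$ consist of the objects on which it vanishes and on whose subobjects it is non-positive. This is an abelian category of finite length, closed under extensions. Its objects with $W=0$, which we call \emph{bundles of $\cA$}, are the semistable bundles of slope $\tau$. Its objects with $W=\CC$ are the $\tau$-semistable pairs of some rank $j$ and degree $d_j=j\tau-\delta$. Pairs with $\phi=0$, and in particular the pair of rank $0$, occur only when $\delta=0$.

For $j\geq1$ and small $\epsilon>0$, write $M_j^\pm=\frM_{\tau\pm\epsilon}(j,d_j)$, where $M_j^-$ is used only if $\delta>0$. Let $D_j$ be the dimension of these spaces. A pair of $\cA$ lies in $M_j^+$ if and only if it has no non-zero bundle of $\cA$ as a quotient. It lies in $M_j^-$ if and only if it has none as a subobject.

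Let $T'$ be a pair of rank $j$ in $\cA$ with $\phi'\neq0$, and let $S$ be a bundle of rank $r$ in $\cA$. For $i=0,1$ we have $\Ext^i(T',S)=\Ext^i(F',S)$ and $\Ext^i(S,T')=\Ext^i(S,E')$. By Riemann--Roch, $-\chi(F',S)=ra_j$ and $-\chi(S,E')=rb_j$, where
$$
a_j=(j-1)(g-1)+\tau-\delta,\qquad b_j=j(g-1)+\delta .
$$
Also
\begin{equation}\label{eqn:dim}
D_{j+r}-D_j=r(a_j+b_j)+r^2(g-1).
\end{equation}
The long exact sequence of $\Hom(-,S')$, for $S'$ stable of slope $\tau$, gives the following criterion.
\begin{equation}\label{eqn:criterion}
\parbox{0.82\textwidth}{An extension of $T'\in M_j^+$ by $S$ lies in $M^+_{j+r}$ if and only if no non-zero map from $S$ to a stable bundle of slope $\tau$ kills the extension class.}
\end{equation}
Reversing the arrows gives the criterion for $M^-$.

The difference $a_j-b_j=2d+1-g-(2n-1)\tau$ is independent of $j$. We set
$$
c=|a_j-b_j|,\qquad \nu_j=\min(a_j,b_j),\qquad
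(X_j,Y_j)=\begin{cases}(M_j^+,M_j^-)&\text{if }a_j\geq b_j,\\ (M_j^-,M_j^+)&\text{if }a_j<b_j.\end{cases}
$$

\begin{proposition}\label{prop:small}
Let $0<\delta<\tau$. The natural morphism $Y_n\to\frM_\tau(n,d)$ is a small resolution. That is, it is surjective and birational, and if $Z$ is a proper irreducible subvariety of $\frM_\tau(n,d)$ over which the general fibre has dimension $f$, then $\dim Z+2f<D_n$.
\end{proposition}

\begin{proof}
The morphism is an isomorphism over the stable locus. Any other point has the form $T'\oplus S_1\oplus\dots\oplus S_s$ with $s\geq1$, where $T'$ is a stable pair of rank $j$ and the $S_i$ are stable bundles of ranks $r_i$. Put $r=\sum r_i=n-j$.

Let $T\in M_n^+$ lie over this point. A simple subobject of $T$ is one of the $S_i$, the quotient again lies in a space $M^+$, and the extension is non-split. Conversely, all such non-split extensions lie in $M_n^+$ by \eqref{eqn:criterion}. So the fibre is the union of the images of towers of projective bundles, one for each ordering of the $S_i$. The same holds for $M_n^-$ with the arrows reversed. As $a_j,b_j>0$, the towers are non-empty. For $Y_n$ their dimension is
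$$
r\nu_j+(g-1)\sum_{i<i'}r_ir_{i'}-s .
$$
The points with given $r_1,\dots,r_s$ form a set of dimension at most $D_j+(g-1)\sum r_i^2+s$. Adding twice the first number to the second and using \eqref{eqn:dim}, we obtain
$$
D_j+2r\nu_j+(g-1)r^2-s\leq D_n-s<D_n .
$$
All the assertions follow.
\end{proof}

\section{The Hodge numbers of level $ng$}\label{sec:top}

Let $\HD(Z)$ be the Hodge--Deligne polynomial of a variety $Z$, or the corresponding series of a stack. We write it in the variables $u$ and $q=uv$. If $Z$ parametrizes objects of rank $r$, let $\tp(Z)$ be $(-1)^{rg}$ times the coefficient of $u^{rg}$ in $\HD(Z)$. For non-critical $\tau$ this means
$$
\tp(\frM_\tau(n,d))=\sum_i h^{i+ng,i}(\frM_\tau(n,d))\,q^i .
$$

\begin{proposition}\label{prop:top}
\begin{enumerate}
\item For $n\geq1$ and non-critical $\tau>d/n$, with $\frM^0$ defined as in Theorem \ref{thm:motive}, we have $\tp(\frM_\tau(n,d))=q^{g\binom n2}\,\HD(\frM^0)$.
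\item Let $\tau\in I$ be critical. If $\tau\notin\ZZ$, then $\tp(X_n)=\tp(Y_n)$. If $\tau\in\ZZ$, then
$$
\tp(X_n)=\sum_{r=0}^{n-1}\ \sum_{\bk}q^{w(\bk)}\tp(Y_{n-r}),\qquad
w(\bk)=\sum_{i=1}^r(\nu_{n-i}+k_i),
$$
where $\bk$ runs over the sequences $0\leq k_1<\dots<k_r<c$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use three identities, all valid in any genus $g\geq0$. Let $\Bun_{r,e}$ and $\cM(r,e)$ be the stacks of all bundles and of semistable bundles of rank $r$ and degree $e$, and put
$$
\zeta(z)=\sum_e\HD(\Sym^eC)z^e=\frac{(1-uz)^g(1-vz)^g}{(1-z)(1-qz)}.
$$
The first two identities, recalled in \cite[Section 2]{MR}, are
\begin{align*}
\HD(\Bun_{r,e})&=\frac{(1-u)^g(1-v)^g}{q-1}\prod_{i=1}^{r-1}\zeta(q^i),\\
\HD(\Bun_{r,e})&=\sum q^{\sum_{i<j}(r_ir_j(g-1)+r_ie_j-r_je_i)}\prod_i\HD(\cM(r_i,e_i)).
\end{align*}
The sum runs over the Harder--Narasimhan types, and it converges as a series in $q^{-1}$. The third is the wall-crossing identity of \cite[Section 5]{MR}. For $\delta>0$ it reads
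\begin{equation}\label{eqn:wall}
\sum_r q^{rb_{n-r}}\,\HD(M^+_{n-r})\,\HD(\cM(r,r\tau))
=\sum_r q^{ra_{n-r}}\,\HD(M^-_{n-r})\,\HD(\cM(r,r\tau)),
\end{equation}
where $0\leq r<n$ and $r\tau\in\ZZ$. Both sides compute the stack of $\tau$-semistable pairs. On the left it is stratified by the smallest subobject in $\cA$ containing the section, and on the right by the largest subobject which is a bundle.

The first identity shows that $\HD(\Bun_{r,e})$ has degree $rg$ in $u$, and that $\tp(\Bun_{r,e})$ is $q^{g\binom r2}$ times the series of the same stack for $\PP^1$. Since $\binom r2=\sum\binom{r_i}2+\sum_{i<j}r_ir_j$, the second identity gives, by induction on $r$, the same comparison for $\cM(r,e)$, with degree at most $rg$. On $\PP^1$ this stack is $B\GL_r$ if $r$ divides $e$, and is empty otherwise. Hence
\begin{equation}\label{eqn:top-ss}
\tp(\cM(r,e))=\begin{cases}q^{(g-1)\binom r2}\big/\prod_{i=1}^r(q^i-1)&\text{if }r\mid e,\\ 0&\text{otherwise.}\end{cases}
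\end{equation}

Part (1) for $n=1$ is read from $\zeta(z)$. For $n\geq2$ and large $\tau$ both sides vanish. Replacing $(g,\tau,d)$ by $(0,\tau-g,d-ng)$ leaves $\delta$ unchanged and lowers $a_j$ and $b_j$ by $jg$. By Proposition \ref{prop:dominated}, $\HD(M_j^\pm)$ has degree at most $jg$ in $u$. So the coefficient of $u^{ng}$ in \eqref{eqn:wall} says that the polynomials $q^{-g\binom j2}\tp(M_j^\pm)$ satisfy the identity \eqref{eqn:wall} for $\PP^1$. Now (1) follows by induction on $n$ and descending induction on $\tau$.

Part (2) for $\tau\notin\ZZ$ is immediate from \eqref{eqn:wall} and \eqref{eqn:top-ss}. For $\tau\in\ZZ$, put
$$
G^\pm(z)=\sum_{j\geq1}q^{-(g-1)\binom j2}\tp(M_j^\pm)z^j,\qquad
\Phi(z)=\sum_{r\geq0}\frac{z^r}{\prod_{i=1}^r(q^i-1)}.
$$
Then \eqref{eqn:wall} and \eqref{eqn:top-ss} give $G^+(z)\Phi(q^{b_0}z)=G^-(z)\Phi(q^{a_0}z)$. As $\Phi(qz)=(1+z)\Phi(z)$, the series of the $X_j$ equals that of the $Y_j$ multiplied by $\prod_{k=0}^{c-1}(1+q^{\nu_0+k}z)$. We conclude by comparing coefficients of $z^n$, using $\nu_j=\nu_0+j(g-1)$.
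\end{proof}

\begin{lemma}\label{lem:P1}
Let $n\geq2$ and let $\tau>d/n$ be non-critical. Then $\frM^0$ is non-empty if and only if \eqref{eqn:range} holds. If $d=n\lfloor\tau\rfloor$, then $\frM^0=\Gr(n,\frac dn+1-g)$.
\end{lemma}

\begin{proof}
Put $m=\lfloor\tau\rfloor-g$ and $d'=d-ng$. A pair on $\PP^1$ with $E=\bigoplus\cO(s_i)$ is $(\tau-g)$-stable if and only if all $s_i\leq m$ and $\Hom(F,\cO(m))=0$. The second condition says that the map
$$
\bigoplus_i H^0(\cO(m-s_i))\to H^0(\cO(m)),\qquad (f_i)\mapsto\sum f_i\phi_i,
$$
is injective. Comparing dimensions, we find the necessary condition
$$
(n-1)(m+1)\leq d'\leq nm,
$$
which is equivalent to \eqref{eqn:range}.

Suppose that it holds. Choose $s_i\leq m$ with sum $d'$, and put $l_i=m+1-s_i$, so that $\sum l_i\leq m+1$. In an affine coordinate $z$, the polynomial $\phi_i=z^{l_1+\dots+l_{i-1}}$ has degree at most $s_i$. These $\phi_i$ make the map injective.

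If $d'=nm$, then $E=\cO(m)^{\oplus n}$, and stability says that the $\phi_i$ are linearly independent. This gives the Grassmannian.
\end{proof}

\section{Hecke correspondences for integer $\tau$}\label{sec:hecke}

We now realize the terms of Proposition \ref{prop:top}(2) by direct summands of motives. We keep the notation of Section \ref{subsec:critical}. We assume that $\tau\in\ZZ$ and that we are in one of the following two cases.
\begin{itemize}
\item $0<\delta<\tau$. Then we put $X_0=Y_0=\emptyset$.
\item $\delta=0$ and $\tau\geq g$, so that $\tau$ is the left end of $I$. Then $c=\tau+1-g$ and $X_j=M_j^+$. We let $X_0=Y_0$ be the point given by the pair of rank $0$, and put $Y_j=\emptyset$ for $j\geq1$.
\end{itemize}
We write the arguments for $X_j=M_j^+$. For $X_j=M_j^-$ one reverses all the arrows in $\cA$ and exchanges $a_j$ with $b_j$.

Identify $J$ with $\mathrm{Pic}^\tau C$ and fix a Poincar\'e bundle $\cL$. Let $P_j$ parametrize the pairs $T\in X_{j+1}$ together with a line subbundle $L\subset E$ of degree $\tau$. It has two projections
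\begin{align*}
p&:P_j\to X_j\x J, & (L\subset T)&\mapsto(T/L,L),\\
\rho&:P_j\to X_{j+1}, & (L\subset T)&\mapsto T.
\end{align*}
By \eqref{eqn:criterion}, for $j\geq1$ the map $p$ is the $\PP^{a_j-1}$-bundle of lines in $\Ext^1(F',L)$. For $j=\delta=0$ it is the Abel--Jacobi map of $\Sym^\tau C$, whose general fibre is again $\PP^{a_0-1}$. In all cases $P_j$ is smooth and projective over $X_j$, and $\dim P_j=D_{j+1}-b_j$ by \eqref{eqn:dim}.

Write the universal subbundle as $\cL\ox\cO(1)$, and let $t=c_1(\cO(1))$. The cycle $(p,\rho)_*t^k$ and its transpose define correspondences
$$
e_k:X_j\x J\to X_{j+1},\qquad f_k:X_{j+1}\to X_j\x J .
$$
The degree of $e_k$ is $\nu_j+k$, and $f_{c-1-k}$ has the opposite degree. Let $\sigma$ exchange the last two factors of $X_{j-1}\x J\x J$.

\begin{lemma}\label{lem:commutator}
Let $k,l\geq0$ and $k+l\leq c-1$. As self-correspondences of $X_j\x J$,
$$
f_l\circ e_k-(e_k\x1)\circ\sigma\circ(f_l\x1)=
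\begin{cases}(-1)^{\nu_j}\id&\text{if }k+l=c-1,\\ 0&\text{if }k+l<c-1.\end{cases}
$$
The second term is omitted if $j=0$ or $X_{j-1}=\emptyset$.
\end{lemma}

\begin{proof}
The first composite is the push-forward of a refined intersection class on
$$
A=P_j\x_{X_{j+1}}P_j=\{(L\subset T,\ L'\subset T)\},
$$
multiplied by the $k$-th power of the class $t$ of $L$ and the $l$-th power of that of $L'$. The second composite is obtained in the same way from the fundamental class of the smooth projective variety
$$
B=P_{j-1}\x_{X_{j-1}}P_{j-1}=\{(L'\subset T',\ L\subset T'')\ ;\ T'/L'\cong T''/L\}.
$$
Both spaces map to $(X_j\x J)^2$ by $(T',L;T'',L')$, where on $A$ we set $T'=T/L$ and $T''=T/L'$. By \eqref{eqn:dim}, both $\dim B$ and the expected dimension of $A$ are equal to $\dim(X_j\x J)+c-1$.

Let $A^\circ$ and $B^\circ$ be the complements of the diagonals $P_j\subset A$ and $P_{j-1}\subset B$. At a point of $A^\circ$, the simple subobjects $L$ and $L'$ are distinct, so $L\oplus L'$ is a subobject of $T$. If $T'''$ is the quotient, then $T=T'\x_{T'''}T''$. Conversely, a point of $B$ defines this fibre product, which is an extension of $T'''=T'/L'$ by $L\oplus L'$. By \eqref{eqn:criterion}, it lies in $X_{j+1}$ unless $L\cong L'$ and the two extension classes are proportional, that is, unless the point is on the diagonal.

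These constructions work in families. So they give an isomorphism $A^\circ\cong B^\circ$ which respects the maps to $(X_j\x J)^2$ and the classes $t$. In particular $A^\circ$ is smooth of the expected dimension, and the refined class restricts to its fundamental class.

The removed diagonals map to the diagonal $\Delta$ of $(X_j\x J)^2$. Regard both composites as classes on the union of $\Delta$ and the image of $B$. They agree off $\Delta$, so their difference comes from a cycle on $\Delta$ of dimension $\dim\Delta+c-1-k-l$. It vanishes if $k+l<c-1$, and it is a multiple of $[\Delta]$ if $k+l=c-1$.

To find the multiple, restrict to the open set of $\Delta$ where $\Hom(L,E')=0$. This set is dense, since $T'$ has finitely many simple factors, and it misses the image of $B$. Over it $\rho$ is unramified, because $\Hom(L,E')$ is the tangent space to the fibre of $\rho$. Hence, over this set, $A$ coincides as a scheme with $P_j$. By the excess intersection formula, the refined class is $c_{b_j}(\rho^*TX_{j+1}-TP_j)$.

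On a general fibre $\PP^{a_j-1}$ of $p$ we have $E=E'+L(1)$ and $F=F'+L(1)$ in $K$-theory. So, up to trivial summands,
$$
\rho^*TX_{j+1}=-R\Hom(F,E)=a_j\,\cO(1)+b_j\,\cO(-1),\qquad TP_j=a_j\,\cO(1).
$$
The multiple is therefore $\int_{\PP^{a_j-1}}t^{c-1}(-t)^{b_j}=(-1)^{b_j}$.
\end{proof}

\begin{proposition}\label{prop:summand}
In both cases above, the motive
$$
\bigoplus_{r=0}^n\ \bigoplus_{0\leq k_1<\dots<k_r<c}\frh(Y_{n-r}\x J^r)\ox\LL^{w(\bk)}
$$
is a direct summand of $\frh(X_n)$. For a critical value $\tau\in I$ which is not an integer, $\frh(Y_n)$ is a direct summand of $\frh(X_n)$.
\end{proposition}

\begin{proof}
Put $Z_r=Y_{n-r}\x J^r$, and consider only the $r$ for which it is non-empty. Let $\iota$ be the correspondence from $Y_j$ to $X_j$ given by the closure of the diagonal of the $\tau$-stable locus; for $j=0$ it is the identity. Define
\begin{align*}
\alpha_\bk&=e_{k_r}\circ\dots\circ e_{k_1}\circ\iota:Z_r\to X_n,\\
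\beta_\bk&=\iota^t\circ f_{c-1-k_1}\circ\dots\circ f_{c-1-k_r}:X_n\to Z_r .
\end{align*}
Here the operators indexed by $k_i$ use the $i$-th copy of $J$, and identity factors are omitted. The degrees of $\alpha_\bk$ and $\beta_\bk$ are $w(\bk)$ and $-w(\bk)$. It suffices to prove that the matrix $(\beta_{\bk'}\circ\alpha_\bk)$ is triangular with diagonal entries $\pm\id$.

\medskip\noindent\textbf{Step 1.}
Let $\bar M$ be $\frM_\tau(n,d)$ if $\delta>0$, and the moduli space of semistable bundles of rank $n$ and degree $d$ if $\delta=0$. Taking direct sums maps all our varieties to $\bar M$, and all our correspondences are supported on fibre products over $\bar M$. So $\beta_{\bk'}\circ\alpha_\bk$ is represented by a cycle on $Z_r\x_{\bar M}Z_{r'}$. By \eqref{eqn:dim}, $\dim X_n-\dim Z_r=\sum_{i=1}^r(2\nu_{n-i}+c-1)$. Hence this cycle has dimension
$$
\tfrac12(\dim Z_r+\dim Z_{r'})+\varepsilon(\bk')-\varepsilon(\bk),\qquad
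\text{where }\ \varepsilon(\bk)=\sum_i\Big(k_i-\frac{c-1}2\Big).
$$

The map $Z_r\to\bar M$ is a small resolution (Proposition \ref{prop:small}) followed by a map with finite fibres; for $\delta=0$ it has finite fibres itself. Let $\Omega$ be an irreducible subvariety of $Z_r\x_{\bar M}Z_{r'}$, and let $s$ be the dimension of its image in $\bar M$. Let $s+f$ and $s+f'$ be the dimensions of its images in $Z_r$ and $Z_{r'}$. Then $s+2f\leq\dim Z_r$, with equality only if $\Omega$ dominates $Z_r$, and similarly for $f'$. Thus
$$
\dim\Omega\leq s+f+f'\leq\tfrac12(\dim Z_r+\dim Z_{r'}).
$$
If equality holds, then the two pairs at a general point of $\Omega$ are simple objects of $\cA$. By the Jordan--H\"older theorem, $r=r'$ and $\Omega$ is the graph of a permutation of the factors of $J^r$.

Consequently $\beta_{\bk'}\circ\alpha_\bk=0$ if $\varepsilon(\bk')>\varepsilon(\bk)$, and also if $\varepsilon(\bk')=\varepsilon(\bk)$ and $r\neq r'$. If $\varepsilon(\bk')=\varepsilon(\bk)$ and $r=r'$, then
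$$
\beta_{\bk'}\circ\alpha_\bk=\id_{Y_{n-r}}\x\,\gamma_{\bk',\bk}
$$
for a self-correspondence $\gamma_{\bk',\bk}$ of $J^r$.

\medskip\noindent\textbf{Step 2.}
We compute $\gamma_{\bk',\bk}$ by restricting to $\{T'\}\x J^r$, where $T'\in Y_{n-r}$ is simple, and then projecting to $J^r$. Both $\iota$ and $\iota^t$ send $[T']$ to $[T']$. Also $f_l[T']=0$ whenever it is defined, since $T'$ is not in the image of $\rho$.

Let $\alpha^{(i)}=e_{k_i}\circ\dots\circ e_{k_1}\circ([T']\x\id_{J^i})$. We claim that
$$
f_l\circ\alpha^{(i)}=\begin{cases}\pm\,\alpha^{(i-1)}\x\id_J&\text{if }l+k_i=c-1,\\ 0&\text{if }l+k_i<c-1.\end{cases}
$$
This follows from Lemma \ref{lem:commutator} by induction on $i$. Indeed, the second term of the lemma contains the factor $f_l\circ\alpha^{(i-1)}$, which vanishes because $i=1$ or $l+k_{i-1}<c-1$.

Applying the claim for $i=r,r-1,\dots$, we get $\gamma_{\bk,\bk}=\pm\id$. We also get $\gamma_{\bk',\bk}=0$ if $k_i'>k_i$ at the last index $i$ where the sequences differ. Order the sequences by $\varepsilon$, then by $r$, then by the last entry where they differ. The matrix is then triangular, as required.

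For $\tau\notin\ZZ$, the same two steps with $r=r'=0$ give $\iota^t\circ\iota=\id$.
\end{proof}

\section{A singular case with $n=2$}\label{sec:singular}

\begin{proposition}\label{prop:failure}
Let $C$ be generic, $g+2\leq i\leq\frac d2-1$, $\tau=d-i$ and $\bar M=\frM_\tau(2,d)$. Then $H_{4g+2}(\bar M,\ZZ)$ contains a non-algebraic class of order $d-2i$.
\end{proposition}

\begin{proof}
Let $M=M_2^+$. The variety $B=\Sym^iC\x J$ maps bijectively onto the strictly semistable locus of $\bar M$. The preimage $P$ of this locus in $M$ is the $\PP^{i-1}$-bundle over $B$ of lines in $\Ext^1(F',L)$, and $M\to\bar M$ is an isomorphism off $P$. By the Mayer--Vietoris sequence, the kernel of $H_*(M)\to H_*(\bar M)$ is the image of
$$
K=\ker\big(H_*(P)\to H_*(B)\big).
$$
Since $P\to B$ is Zariski locally trivial, each subvariety of $\bar M$ is the birational image of a subvariety of $M$. So the algebraic classes of $\bar M$ come from algebraic classes of $M$.

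\medskip\noindent\textbf{Step 1.}
We first find generators of $H^*(M)$. The bundle $\cE$ defines a map $\kappa$ from $M$ to a component $\mathcal B$ of $\mathrm{Map}(C,BU(2))$. By Lemma \ref{lem:diagonal}, the cohomology class of $\Delta_M$ is pulled back from $M\x\mathcal B$. Hence $\kappa^*$ is surjective.

By the integral generators of $H^*(\mathcal B)$ given in \cite[Section 2]{AB}, the ring $H^*(M)$ is generated by the following classes: the Chern classes of $\cE_x$, for a point $x\in C$; those of $R\pi_*\cE$; and the odd classes $\psi_k(v)=\pi_*(c_k(\cE)\,v)$, for $k=1,2$ and $v\in V=H^1(C)$.

The Hodge group $\Sp(V_\QQ)$ acts compatibly on the rational cohomology of $M$, $P$ and $B$. Grade these rings by the cocharacter which has weight $1$ on the $x_j$ and $-1$ on the $y_j$. The three integral cohomology rings are torsion-free and generated by homogeneous elements (see \cite{Mac} for $\Sym^iC$). So the gradings are defined over $\ZZ$, and algebraic classes have weight $0$. The part of $H^{4g+2}(M)$ of weight $2g$ is spanned by
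$$
\omega\,c_1(\cE_x)\quad\text{and}\quad\omega\,c_1(R\pi_*\cE),\qquad
\text{where }\ \omega=\prod_{j=1}^g\psi_1(x_j)\psi_2(x_j).
$$

\medskip\noindent\textbf{Step 2.}
Normalize $\cL$ to be trivial along $x$. On $P\x C$, the bundle $\cE$ is an extension of the line bundle of the universal divisor by $\cL\ox\cO(1)$. Let $\eta,\xi(v)$ be the K\"unneth components of degrees $2$ and $1$ of the first Chern class of the former line bundle, and let $t,\xi'(v)$ be those of the latter. Then $\psi_1=\xi+\xi'$ and $\psi_2=t\xi+\eta\xi'$ on $P$. So
$$
\omega|_P=\omega_0(\eta-t)^g,\qquad\text{where }\ \omega_0=\prod_j\xi(x_j)\xi'(x_j).
$$
Moreover $c_1(\cE_x)=\eta+t$ on $P$, and Grothendieck--Riemann--Roch gives
$$
c_1(R\pi_*\cE)=(i+1-g)\eta+(d-i+1-g)t-\theta-\theta'.
$$
Here $\theta,\theta'$ are the theta classes of the two factors of $B$, and both are annihilated by $\omega_0$.

The classes $1,t,\dots,t^{i-1}$ form a basis of $H^*(P)$ over $H^*(B)$. We have $g+1\leq i-1$, and $\omega_0\eta\neq0$ by \cite{Mac}. Therefore the lattice $\omega|_P\cdot(\ZZ\eta\oplus\ZZ t)$ has rank two in $H^*(P)/H^*(B)$. The two classes of Step 1 span a sublattice of it with cyclic quotient of order $d-2i$. So the cokernel of
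$$
H^{4g+2}(M)\to H^{4g+2}(P)/H^{4g+2}(B)
$$
has an element of order $d-2i$ in weight $2g$.

This is a map of free abelian groups, and its transpose is $K_{4g+2}\to H_{4g+2}(M)$. The two cokernels have isomorphic torsion, in opposite weights. Hence there is $\gamma\in H_{4g+2}(M)$ of weight $-2g$ whose image in $H_{4g+2}(\bar M)$ has order $d-2i\geq2$. If that image were algebraic, $\gamma$ would be congruent modulo the image of $K$ to a class of weight $0$. The image of $K$ is graded, so it would contain $\gamma$, a contradiction.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:motive}]
Part (1) is Proposition \ref{prop:dominated}. For (2), we prove the following statement by induction on $n\geq1$, for $M=\frM_\tau(n,d)$ with $\tau$ non-critical:
\begin{equation}\label{eqn:claim}
\frh(J^n)\ox\tp(M)(\LL)\ \text{ is a direct summand of }\ \frh(M).
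\end{equation}
Here $\tp(M)(\LL)$ is the sum of Tate motives obtained by substituting $\LL$ for $q$.

Suppose first that $n$ divides $d$ and that $\tau$ is just above $d/n$. This includes the case $n=1$. Then $\frM^0=\Gr(n,c)$ with $c=\frac dn+1-g$, and there is nothing to prove if $c<n$. Otherwise, Proposition \ref{prop:top}(1) gives
$$
\tp(M)=q^{g\binom n2}\,\HD(\Gr(n,c))=\sum_{0\leq k_1<\dots<k_n<c}q^{(g-1)\binom n2+\sum k_i}.
$$
So \eqref{eqn:claim} is the case $\delta=0$ of Proposition \ref{prop:summand}, where $\nu_j=j(g-1)$.

Now let $n\geq2$, and call \emph{chambers} the intervals into which the critical values divide $I$. Condition \eqref{eqn:range} fails in the highest chamber, and also in the lowest one if $n$ does not divide $d$. There $\tp(M)=0$, by Proposition \ref{prop:top}(1) and Lemma \ref{lem:P1}. Thus \eqref{eqn:claim} holds in both extreme chambers.

At a critical value, Propositions \ref{prop:top}(2) and \ref{prop:summand}, with the induction hypothesis for $Y_1,\dots,Y_{n-1}$, show that \eqref{eqn:claim} for $Y_n$ implies \eqref{eqn:claim} for $X_n$. So the statement passes upwards across the critical values $\tau\leq\frac{2d+1-g}{2n-1}$, and downwards across the larger ones. Every chamber is reached in this way, which proves \eqref{eqn:claim}.

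By Proposition \ref{prop:top}(1), $\tp(M)=\sum_i m_iq^{g\binom n2+i}$. As $h^{ng,0}(J^n)=1$, the summand in \eqref{eqn:claim} accounts for all the numbers $h^{i+ng,i}(M)$. By (1), $M$ has no Hodge numbers of higher level. This proves (2).

If \eqref{eqn:range} holds, then $\frM^0\neq\emptyset$ by Lemma \ref{lem:P1}, so $m_0>0$. If it fails, then $\tp(M)=0$, and no twist of $\frh(J^n)$ can be a summand of $\frh(M)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-HC}]
By Theorem \ref{thm:motive}(1) and Lemma \ref{lem:transfer}, (1) implies (2). The interval \eqref{eqn:range} is non-empty for large $d$, so (2) implies (3). Under \eqref{eqn:range}, $J^n$ is dominated by $\frM_\tau(n,d)$, by Theorem \ref{thm:motive}(3). Hence (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Part (1) follows from Propositions \ref{prop:generic} and \ref{prop:dominated} and Lemma \ref{lem:transfer}.

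For (2), the small resolution is the space $Y_n$ of Proposition \ref{prop:small}, to which (1) applies. Hodge classes in homology lie in the part of lowest weight, and $H_*(Y_n,\QQ)$ surjects onto that part (see \cite[Section 7]{Jn}). By semisimplicity they lift to Hodge classes on $Y_n$, which are algebraic.

Part (3) is Proposition \ref{prop:failure}.
\end{proof}

We end with two comments on what is left open. We have not decomposed the motive $N$ of Theorem \ref{thm:motive}. So, for an individual $\tau$ outside the interval \eqref{eqn:range}, the Hodge Conjecture for $J^n$ is proved to be sufficient, but we do not claim that it is necessary.

Second, every abelian variety is an isogeny factor of a Jacobian. By Theorem \ref{thm:main-HC}, the rational Hodge Conjecture for the smooth moduli spaces of pairs of one rank $n\geq2$, on all curves, is therefore equivalent to the Hodge Conjecture for all complex abelian varieties. The hypothesis on the curve cannot be dropped without settling that case.

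\begin{thebibliography}{MMMM}

\bibitem{AR} \textsc{Adamovich, A.M.; Rybnikov, G.L.}: Tilting modules for classical groups and Howe duality in positive characteristic. \textsl{Transform. Groups} \textbf{1} (1996), no. 1--2.

\bibitem{AB} \textsc{Atiyah, M.F.; Bott, R.}: The Yang--Mills equations over Riemann surfaces. \textsl{Philos. Trans. Roy. Soc. London Ser. A} \textbf{308} (1983) 523--615.

\bibitem{dB} \textsc{del Ba\~no, S.}: On the Chow motive of some moduli spaces. \textsl{J. reine angew. Math.} \textbf{532} (2001) 105--132.

\bibitem{Be} \textsc{Beauville, A.}: Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels. In: \textsl{Geometry and analysis (Bombay, 1992)}, Tata Inst. Fund. Res., 1995, 37--40.

\bibitem{BG} \textsc{Beckmann, T.; de Gaay Fortman, O.}: Integral Fourier transforms and the integral Hodge conjecture for one-cycles on abelian varieties. arXiv:2202.05230.

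\bibitem{B} \textsc{Bertram, A.}: Stable pairs and stable parabolic pairs. \textsl{J. Algebraic Geom.} \textbf{3} (1994) 703--724.

\bibitem{BGL} \textsc{Bifet, E.; Ghione, F.; Letizia, M.}: On the Abel--Jacobi map for divisors of higher rank on a curve. \textsl{Math. Ann.} \textbf{299} (1994) 641--672.

\bibitem{BD} \textsc{Bradlow, S.B.; Daskalopoulos, G.}: Moduli of stable pairs for holomorphic bundles over Riemann surfaces. \textsl{Internat. J. Math.} \textbf{2} (1991) 477--513.

\bibitem{Br} \textsc{Brosnan, P.}: On motivic decompositions arising from the method of Bia{\l}ynicki-Birula. \textsl{Invent. Math.} \textbf{161} (2005) 91--111.

\bibitem{CM} \textsc{de Cataldo, M.A.; Migliorini, L.}: The Chow motive of semismall resolutions. \textsl{Math. Res. Lett.} \textbf{11} (2004) 151--170.

\bibitem{FHP} \textsc{Fu, L.; Hoskins, V.; Pepin Lehalleur, S.}: Motives of moduli spaces of rank 3 vector bundles and Higgs bundles on a curve. arXiv:2102.07546.

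\bibitem{Fu} \textsc{Fulton, W.}: \textsl{Intersection theory}. Second edition, Springer, 1998.

\bibitem{GM} \textsc{Goresky, M.; MacPherson, R.}: Intersection homology II. \textsl{Invent. Math.} \textbf{72} (1983) 77--129.

\bibitem{Ha} \textsc{Hazama, F.}: The generalized Hodge conjecture for stably nondegenerate abelian varieties. \textsl{Compositio Math.} \textbf{93} (1994) 129--137.

\bibitem{HP} \textsc{Hoskins, V.; Pepin Lehalleur, S.}: On the Voevodsky motive of the moduli stack of vector bundles on a curve. arXiv:1711.11072.

\bibitem{Jn} \textsc{Jannsen, U.}: \textsl{Mixed motives and algebraic K-theory}. Lecture Notes in Math. 1400, Springer, 1990.

\bibitem{Ja} \textsc{Jantzen, J.C.}: \textsl{Representations of algebraic groups}. Second edition, Amer. Math. Soc., 2003.

\bibitem{Mac} \textsc{Macdonald, I.G.}: Symmetric products of an algebraic curve. \textsl{Topology} \textbf{1} (1962) 319--343.

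\bibitem{MeR} \textsc{Meinhardt, S.; Reineke, M.}: Donaldson--Thomas invariants versus intersection cohomology of quiver moduli. \textsl{J. reine angew. Math.} \textbf{754} (2019) 143--178.

\bibitem{MR} \textsc{Mozgovoy, S.; Reineke, M.}: Moduli spaces of stable pairs and non-abelian zeta functions of curves via wall-crossing. \textsl{J. \'Ec. polytech. Math.} \textbf{1} (2014) 117--146. arXiv:1310.4991.

\bibitem{MOS} \textsc{Mu\~noz, V.; Oliveira, A.G.; S\'anchez, J.}: Motives and the Hodge Conjecture for moduli spaces of pairs. arXiv:1207.5120.

\bibitem{Na} \textsc{Nakajima, H.}: Quiver varieties and Kac--Moody algebras. \textsl{Duke Math. J.} \textbf{91} (1998) 515--560.

\bibitem{Sch} \textsc{Schmitt, A.}: A universal construction for moduli spaces of decorated vector bundles over curves. \textsl{Transform. Groups} \textbf{9} (2004) 167--209.

\bibitem{Th} \textsc{Thaddeus, M.}: Stable pairs, linear systems and the Verlinde formula. \textsl{Invent. Math.} \textbf{117} (1994) 317--353.

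\bibitem{To} \textsc{Toda, Y.}: Categorical wall-crossing formula for Donaldson--Thomas theory on the resolved conifold. \textsl{Geom. Topol.} \textbf{28} (2024).

\end{thebibliography}
\end{document}
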